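\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SPL}{\mathrm{SPL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Def}{\operatorname{def}}

\title{Simple groups of volume-preserving PL homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension at least three, the kernel of the flux homomorphism on volume-preserving transformations of a connected manifold is simple. This is a theorem of Thurston for diffeomorphisms and of Fathi for homeomorphisms. We prove its piecewise linear counterpart in every dimension $n\geq3$, taking as identity component the group generated by maps that are Lipschitz-close to the identity in a chart. We also show that the group of compactly supported volume-preserving PL homeomorphisms of $\R^n$ has simple commutator subgroup, and has the same abelianization as the group of all compactly supported PL homeomorphisms. The proofs rest on a solution of the PL Moser problem which is canonical up to local commutators.
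\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\geq3$ with a volume form. Thurston proved that, in the identity component of the group of compactly supported volume-preserving diffeomorphisms of $M$, the elements of zero flux form a simple group; see \cite{Ban97}. Fathi \cite{Fat80} proved the corresponding statement for measure-preserving homeomorphisms of closed manifolds. The first proof depends on hard analysis and the second on infinite products. Neither tool is available for piecewise linear (PL) maps, a difficulty discussed in \cite{Nar24b}.

Without a volume form, the basic result in the PL category is due to Epstein \cite{Eps70}. Let $\PL_0(M)$ be the group of PL homeomorphisms of $M$ that are PL isotopic to the identity with compact support. Epstein showed that its commutator subgroup is simple, and asked whether $\PL_0(M)$ is itself simple. He settled dimension one, and Nariman \cite{Nar24a} settled dimension two.

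Volume-preserving PL maps are abundant, by the PL versions of Moser's theorem due to Kuperberg \cite{Kup96} and Henriques and Pak \cite{HP04}. Groups of such maps are considered by Calegari and Rolfsen \cite{CR15}. However, we know of no published simplicity theorem for them. The goal of this paper is to prove the missing PL case of Thurston's theorem.

The identity component of a diffeomorphism group is generated by the $C^1$-small maps supported in charts, and we copy this description. A \emph{chart} of a PL manifold $M$ is an open subset together with a PL homeomorphism to $\R^n$. We let $\E(M)$ be the group generated by the PL homeomorphisms that are compactly supported in some chart and there have the form $\id+\psi$, where $\psi$ has Lipschitz constant less than $1$. This turns out to be exactly Epstein's simple group; see Remark~\ref{rem:epstein}. Given a PL measure $\mu$ on $M$, we write $\SE(M,\mu)$ for the subgroup of $\E(M)$ preserving $\mu$. Our main results are the following.

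\begin{thma}[Theorems~\ref{thm:flux} and \ref{thm:simple}]\label{thm:A}
Let $M$ be a connected PL manifold without boundary, of dimension $n\geq3$, and let $\mu$ be a PL measure on $M$. The flux homomorphism
\[\Flux:\SE(M,\mu)\to H_1(M;\R)/\Gamma\]
is surjective, and its kernel is a simple group.
\end{thma}

The flux and the discrete subgroup $\Gamma$ are defined in Section~\ref{subsec:flux}. If $M$ is not compact, then $\Gamma=0$.

The second result involves no choice of identity component. We write $\PL(M)$ for the group of all compactly supported PL homeomorphisms of $M$, and $\SPL(M,\mu)$ for the subgroup preserving $\mu$.

\begin{thma}[Theorems~\ref{thm:ab} and \ref{thm:simple}]\label{thm:B}
Let $n\geq3$ and let $\mu$ be a PL measure on $\R^n$, of finite or infinite mass. The commutator subgroup of $\SPL(\R^n,\mu)$ is simple, and inclusion induces an isomorphism
\[\SPL(\R^n,\mu)^{\ab}\cong\PL(\R^n)^{\ab}.\]
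In particular, $\SPL(\R^n,\mu)$ is simple if and only if $\PL(\R^n)$ is.
\end{thma}

Thus preserving volume creates no new homomorphism to an abelian group: there is no PL analogue of the Calabi invariant in dimension at least three. We do not answer Epstein's question. Theorem~\ref{thm:B} shows that on $\R^n$ its volume-preserving version is equivalent to it. Whenever it has a positive answer for $M$, Theorem~\ref{thm:A} covers every volume-preserving element of $\PL_0(M)$.

We briefly describe the method. The PL Moser theorem is proved by moving mass from a simplex to an adjacent one. We show that, modulo commutators of volume-preserving maps with small support, the outcome of this procedure in a ball depends only on the initial and final measures. It does not depend on the route or on the triangulation. Correcting an arbitrary PL homeomorphism in this way therefore defines a homomorphism, and both theorems follow. Independence of the triangulation uses the theorem of Adiprasito and Pak \cite{AP24} on common stellar subdivisions. The final passage to simplicity is the classical argument of Higman \cite{Hig54}, Epstein and Thurston.

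\section{Preliminaries}

All manifolds, maps and triangulations are PL, and triangulations are locally finite. A \emph{ball} is a closed PL ball. The letter $M$ always denotes a connected $n$-manifold without boundary. Every $n$-ball in $M$ lies in a chart. We use the \emph{disc theorem} \cite[Chapter 3]{RS72}: two orientation-preserving embeddings of an $n$-ball in $\R^n$ differ by an element of $\PL(\R^n)$. In particular, conjugation by any orientation-preserving PL homeomorphism of $\R^n$ acts trivially on $\PL(\R^n)^{\ab}$.

We write $[a,b]=aba^{-1}b^{-1}$, and $G'$ for the commutator subgroup of $G$. The following observation goes back to \cite{Hig54}.

\begin{lemma}\label{lem:higman}
If $a,b$ are supported in $U$ and $g(U)\cap U=\emptyset$, then $[a,b]=[[a,g],b]$. Consequently, every nontrivial normal subgroup of $\PL(\R^n)$ contains $\PL(\R^n)'$.
\end{lemma}
\begin{proof}
The element $ga^{-1}g^{-1}$ commutes with $a$ and $b$, which gives the identity. Any two elements of $\PL(\R^n)$ can be simultaneously conjugated into a ball displaced by a given $g\neq\id$.
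\end{proof}

\begin{defi}
A \emph{weight} on a triangulated $n$-manifold assigns a positive number to each $n$-simplex. We identify it with the measure that spreads this mass uniformly over each simplex. A \emph{PL measure} is a measure arising in this way from some triangulation.

An \emph{arrow} $f:\mu\to\mu'$ is a compactly supported PL homeomorphism with $f_*\mu=\mu'$ which is the identity on the boundary, if there is one. A \emph{loop} is an arrow $\mu\to\mu$. Two arrows are \emph{parallel} if they have the same source and target. A \emph{congruence} is an equivalence relation on parallel arrows that is compatible with composition.
\end{defi}

If $X$ and $Y$ are weighted balls or spheres, we weight the join $X*Y$ by giving $\sigma*\tau$ the product of the weights of $\sigma$ and $\tau$. This is compatible with subdivision of $X$ and $Y$. Hence the join of two measure-preserving PL homeomorphisms preserves measure.

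\begin{defi}
Let $\sigma=a*F$ and $\sigma'=b*F$ be adjacent $n$-simplices of weights $x$ and $y$, and let $x',y'>0$ satisfy $x'+y'=x+y$. Choose a point $o$ in the relative interior of $F$, and let $I=[a,o]\cup[o,b]$. Then
\[\sigma\cup\sigma'=I*\partial F\]
as measure spaces, where the edges of $I$ have weights $(x,y)$ and the facets of $F$ are weighted by the barycentric coordinates of $o$. Let $u$ be the unique arrow $(x,y)\to(x',y')$ on $I$. The \emph{transfer across $F$ centered at $o$} is the arrow $u*\id_{\partial F}$, extended by the identity.
\end{defi}

A composite of transfers across the same facet with the same center is again such a transfer.

The \emph{dual graph} of a triangulation has a vertex for each $n$-simplex and an edge for each interior $(n-1)$-simplex. A sequence of transfers starting at a weight $w$ traces a \emph{staircase path} in the space of finite real $1$-chains of the dual graph, that is, a polygonal path whose segments are parallel to the coordinate axes. The path starts at $0$, and at the chain $z$ the weight is $w+\partial z$. This gives the PL Moser theorem of \cite{Kup96,HP04} in the form we need.

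\begin{lemma}\label{lem:moser}
Suppose that two weights differ only on a finite connected subgraph of the dual graph and have the same sum there. Then they are joined by a composite of transfers along the edges of this subgraph.
\end{lemma}
\begin{proof}
Their difference is $\partial z$ for a chain $z$ in the subgraph. Approximate the segment from $0$ to $z$ by a staircase path along which the weights stay positive.
\end{proof}

For $n\geq2$ the complement of a ball in $M$ is connected, so the lemma can be applied while keeping a given ball fixed.

\begin{lemma}\label{lem:jointype}
Let $I$ be an arc, $S$ an $(n-2)$-sphere, and $u$ a PL homeomorphism of $I$ fixing its ends. For any embedding of $I*S$ in $\R^n$, the map $u*\id_S$ lies in $\PL(\R^n)'$. In particular, every transfer does.
\end{lemma}
\begin{proof}
The group $\PL(\R)$ is perfect \cite{Eps70}. So $u$ is a product of commutators of PL homeomorphisms of a longer arc $J$, fixing its ends. By the disc theorem the embedding of $I*S$ extends to $J*S$. Now join each factor with $\id_S$.
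\end{proof}

\begin{prop}\label{prop:E}
For $n\geq2$ we have $\E(\R^n)=\PL(\R^n)'$.
\end{prop}
\begin{proof}
The group $\E(\R^n)$ is normal and nontrivial, so it contains $\PL(\R^n)'$ by Lemma~\ref{lem:higman}.

Conversely, consider a generator $\id+\psi$ in its chart. Triangulate a cube containing its support so that $\psi$ is linear on simplices. Among the simplexwise linear maps vanishing on the boundary, those with Lipschitz constant less than $1$ form an open convex set. We can therefore pass from $\id$ to $\id+\psi$ through homeomorphisms, changing the image of one vertex at a time. Each step is composition with a map that moves all points parallel to one direction. So it suffices to show that every $f\in\PL(\R^{n-1}\times\R)$ which preserves each vertical line is trivial in the abelianization.

Let $Q\times[t_0,t_1]$ be a box with the support of $f$ in its interior. Take affine functions whose graphs contain the nonvertical walls between the linear pieces of $f$, truncate them to $[t_0,t_1]$, and sort them pointwise. This gives PL functions $t_0=s_0\leq\dots\leq s_m=t_1$ on $Q$. Triangulate $Q$ so that, over each simplex, the $s_j$ are linear and $f$ is affine between consecutive graphs. Let $\varphi_v$ be the simplexwise linear function that is $1$ at the vertex $v$ and $0$ at the other vertices. After inserting more functions and deleting repetitions, we may assume that
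\[s_j-s_{j-1}=x_j\varphi_{v_j},\qquad x_j>0.\]
We call the region between these two graphs, over the star of $v_j$, a \emph{lens} of length $x_j$. The map $f$ carries this stack of lenses, affinely on each vertical segment, to a stack with the same $v_j$ and with lengths $x_j'$. The total length over each vertex is unchanged, and $x_j'=x_j$ if $v_j\in\partial Q$.

Hence $f$ is a product of maps that change just two lengths over one interior vertex $v$. Such a map shrinks a lens from length $a$ to $a-s$, lowers a slab of thickness $\theta\geq0$ above it by $s\varphi_v$, and stretches the next lens from length $b$ to $b+s$. Here $\theta$ is a PL function. Conjugating by a vertical shear shows that its class in the abelianization does not depend on the graph at the bottom.

A lens over $v$ is the join of a vertical edge with the link of $v$. By Lemma~\ref{lem:jointype}, reparametrizing this edge does not change the class. It follows that the class is independent of $a$ and $b$; call it $\gamma(\theta,s)$. It also follows that $\gamma(\theta+c\varphi_v,s)=\gamma(\theta,s)$ for $c>0$. Composition shows that $\gamma$ is additive in $s$. A slab of thickness $\theta_1+c\varphi_v+\theta_2$ with $c>|s|$ can be lowered in two steps, first $\theta_1$ and then $\theta_2$, using the lens between them. So $\gamma$ is also additive in $\theta$. Conjugation by a vertical dilation now gives
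\[\gamma(\theta,s)=\gamma(2\theta,2s)=4\gamma(\theta,s).\]
Therefore $\gamma(\theta,s)=3\gamma(\theta,s/3)=0$.
\end{proof}

\begin{remark}\label{rem:epstein}
By Proposition~\ref{prop:E}, $\E(M)$ is generated by the groups $\PL(O)'$, where $O$ runs over the charts. By the Alexander trick, it is a nontrivial normal subgroup of $\PL_0(M)'$. The latter group is simple \cite{Eps70}, so $\E(M)=\PL_0(M)'$. We will not use this equality.
\end{remark}

\begin{lemma}\label{lem:embed}
Let $n\geq2$, let $\mu$ be a PL measure on $O\cong\R^n$, and let $B$ be an oriented weighted $n$-ball of mass less than $\mu(O)$. There is an embedding $B\to O$ preserving measure and orientation. Any two such embeddings differ by an element of $\SPL(O,\mu)\cap\PL(O)'$.
\end{lemma}
\begin{proof}
Map $B$ onto a cube of the same mass and apply Lemma~\ref{lem:moser}. Given two embeddings $i$ and $j$, the disc theorem gives $h\in\PL(O)$ with $hi=j$. Multiplying $h$ on the right by a conjugate of $h^{-1}$ supported away from $i(B)$, we may assume that $h\in\PL(O)'$. The measures $h_*\mu$ and $\mu$ agree on $j(B)$, so transfers outside $j(B)$ take the first to the second. These lie in $\PL(O)'$ by Lemma~\ref{lem:jointype}.
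\end{proof}

For $n\geq3$, let $A_n$ be the abelianization of $\SPL((0,1)^n)$ for Lebesgue measure, written additively. We call a weighted ball \emph{small} if its mass is less than $1$.

\begin{defi}
Let $f$ be a loop on a small oriented $n$-ball, where $n\geq3$. Embed the ball in $(0,1)^n$ as in Lemma~\ref{lem:embed} and extend $f$ by the identity. The resulting element $[f]\in A_n$ is the \emph{class} of $f$.

For a loop $f$ on a small disc ($n=2$) we put $[f]=[f*\id_{S^0}]\in A_3$, where both points of $S^0$ have weight $1/2$.

For parallel arrows we write $f-g=[g^{-1}f]$, and $f\approx g$ if $f-g=0$.
\end{defi}

By Lemma~\ref{lem:embed}, the class is unchanged when we enlarge the ball within small balls, or conjugate by a homeomorphism preserving measure and orientation. Hence $f'f-g'g=(f'-g')+(f-g)$, and $\approx$ is a congruence. Reversing the orientation changes classes by an automorphism of $A_n$, so $\approx$ does not depend on the orientation. For discs, the class itself does not depend on the orientation, because exchanging the points of $S^0$ commutes with $f*\id_{S^0}$.

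\begin{lemma}\label{lem:join}
Let $f\approx g$ be arrows on a small disc $D$, and let $S$ be a weighted sphere of mass $1$. If $\dim S=0$, assume that its two weights are equal. Then $f*\id_S\approx g*\id_S$.
\end{lemma}
\begin{proof}
For $\dim S=0$ this is the definition. Otherwise $S$ is connected, and Lemma~\ref{lem:moser} identifies it, preserving measure, with $S^0*S'$ for a sphere $S'$ of mass $1$. The loop $(g^{-1}f)*\id_{S^0}$ is a product of commutators of loops on a small $3$-ball containing $D*S^0$. Join all of these loops with $\id_{S'}$.
\end{proof}

\section{Results}

We first work on small balls. There we show that a composite of transfers depends, up to $\approx$, only on its source and target, and that this persists under subdivision. We then pass to arbitrary manifolds and deduce the main theorems.

\subsection{The center of a transfer.}

The next proposition is the heart of the argument. It exploits the fact that, in dimension three, the boundary of the facet $F$ is a circle and can be rotated.

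\begin{prop}\label{prop:center}
Let $n\geq2$. On a small ball, two parallel transfers across the same facet are equivalent under $\approx$, whatever their centers.
\end{prop}
\begin{proof}
Suppose first that $n=3$. Fix two weights of total mass $1$ on $\{a,b\}$. All arrows below are defined on joins $D*\{a,b\}$, where $D$ is a small oriented disc, and go from the measure given by the first weight to the measure given by the second.

For a dissection $T$ of $D$ into uniformly weighted triangles, let $t(T)$ be the arrow which, for each triangle $\Delta$, restricts on $\Delta*\{a,b\}$ to the transfer centered at the barycenter of $\Delta$. Split one triangle by a segment from a vertex to the opposite side, into pieces of masses $p,q$ in counterclockwise order around that vertex. This changes $t(T)$ by an element $U(p,q)\in A_3$. It depends only on $p$ and $q$, since any two such split triangles are affinely isomorphic, preserving measure and orientation. Splitting a triangle into three pieces from one vertex gives
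\[U(p,q)+U(p+q,r)=U(q,r)+U(p,q+r).\]
Put
\[\widehat U(m_1,\dots,m_k)=\sum_{j=2}^kU(m_1+\dots+m_{j-1},m_j).\]
By the identity above, replacing an entry $p+q$ by the two entries $p,q$ adds $U(p,q)$ to $\widehat U$.

Now let $D=o*\partial D$ be a cone, triangulated by $k\geq3$ sectors of masses $m_1,\dots,m_k$ in counterclockwise order. Call this triangulation $T$. Then $D*\{a,b\}=I*\partial D$ with $I=[a,o]\cup[o,b]$. Let $u$ be the arrow on $I$ between the two chosen weights, and set
\[C(m_1,\dots,m_k)=t(T)-u*\id_{\partial D}.\]
The arrow $u*\id_{\partial D}$ does not change when $\partial D$ is subdivided. So splitting a sector changes $C$ and $\widehat U$ by the same amount. Two sequences with the same sum have a common refinement, and hence
\begin{equation}\label{eq:cone}
C(m_1,\dots,m_k)=\widehat U(m_1,\dots,m_k)+\kappa(m_1+\dots+m_k)
\end{equation}
for some function $\kappa$. The function $C$ is invariant under cyclic permutations, so $\widehat U$ is as well. Comparing $(p/2,p/2,q/2,q/2)$ with $(q/2,q/2,p/2,p/2)$ gives
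\[U(p,q)=U(q,p).\]
Thus $\widehat U$ is a symmetric function of its entries. We may write $\widehat U(T)$ for any dissection $T$, and $t(T)-\widehat U(T)$ is unchanged by splitting a triangle.

Let $F$ be a triangle of mass $m$ and $o$ an interior point, and let $T_o$ be the cone triangulation with apex $o$. Extend the segment from one vertex through $o$ to the opposite side. The resulting four triangles are obtained from $T_o$ by one split and from $F$ by three. Hence $t(T_o)-t(F)=\widehat U(T_o)$. By \eqref{eq:cone}, the transfer $\tau_o$ centered at $o$ satisfies $t(F)-\tau_o=\kappa(m)$. This does not depend on $o$, which proves the case $n=3$.

Let $n=2$ and $F=[c,d]$. Identify $F*S^0$ with a triangle having $[c,d]$ as a median. The join with $\id_{S^0}$ of the transfer centered at $o\in F$ is then the three-dimensional transfer centered at $o$. So this case follows from the previous one.

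Let $n\geq4$. Suppose that both centers lie on a segment $[v,g]$, where $v$ is a vertex of $F$ and $g$ is interior to the opposite face $G$. Then $F=[v,g]*\partial G$, and both transfers are joins of planar transfers with $\id_{\partial G}$. They are equivalent by Lemma~\ref{lem:join}. Any two centers are connected by such steps, by rescaling barycentric coordinates one at a time.
\end{proof}

\subsection{Composites of transfers.}

Let $T^*$ be obtained from $T$ by starring an $n$-simplex $\sigma$ at its barycenter $m$. Given a weight on $T^*$ with values $z_0,\dots,z_n$ on the new simplices, let $\pi$ be the simplexwise linear map which moves $m$ to the point with barycentric coordinates proportional to $z_0,\dots,z_n$, and fixes all other vertices. It is an arrow to the weight on $T$ in which $\sigma$ has mass $\sum z_i$.

\begin{lemma}\label{lem:star}
Let $F$ be a facet of $\sigma$. For every transfer $\tau^*$ of $T^*$ across $F$, on a small ball, we have $\pi'\tau^*\approx\tau\pi$. Here $\tau$ is the transfer of the same amount across $F$ in $T$, and $\pi,\pi'$ are the maps attached to the source and target of $\tau^*$.
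\end{lemma}
\begin{proof}
Write $\sigma=a*F$, let $b*F$ be the adjacent simplex, and let $z_0$ be the weight of $m*F$. By Proposition~\ref{prop:center} we may center both transfers at the point $o\in F$ with coordinates proportional to $z_1,\dots,z_n$. Both $\pi$ and $\pi'$ send $m$ into $[a,o]$. Hence both composites are joins of $\id_{\partial F}$ with a measure-preserving homeomorphism
\[[a,m]\cup[m,o]\cup[o,b]\to[a,o]\cup[o,b]\]
fixing $a$ and $b$. There is only one such homeomorphism, so the composites are equal.
\end{proof}

We will use the following formal statement for two different congruences.

\begin{lemma}\label{lem:path}
Let $W$ be a convex set of weights on $T$ which is open with respect to changes of finitely many values. Let $\sim$ be a congruence under which transfers within $W$ do not depend on their centers. Suppose that, near each weight in $W$, sufficiently small transfers commute up to $\sim$. Then a composite of transfers that starts at $w$ and stays in $W$ depends, up to $\sim$, only on its chain $z$. Writing it as $t_w(z)$, we have
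\begin{equation}\label{eq:add}
t_{w+\partial z}(z')\,t_w(z)\sim t_w(z+z').
\end{equation}
\end{lemma}
\begin{proof}
We may restrict to finitely many edges of the dual graph. The chains $z$ with $w+\partial z\in W$ form a convex open set. Each of its points lies in an open box in which we can reorder the segments of a staircase path. Within such a box the composite depends only on the endpoints. Since the set is simply connected, the same holds for all staircase paths.
\end{proof}

\begin{prop}\label{prop:flat}
Let $T$ triangulate a small $n$-ball, where $n\geq2$. Any two composites of transfers with the same source $w$ and the same target $w'$ are equivalent under $\approx$.
\end{prop}
\begin{proof}
Transfers across two facets that do not lie in a common simplex commute, since their supports have disjoint interiors. If the two facets lie in $\sigma$, star $\sigma$ at its barycenter. By Lemma~\ref{lem:star}, sufficiently small transfers across them correspond to transfers of $T^*$ whose supports have disjoint interiors. So they commute up to $\approx$, and Lemma~\ref{lem:path} applies.

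For a cycle $z$, put $h(z)=[t_w(z)]$. By \eqref{eq:add}, $h$ is additive and is the same for all weights $w$ of a given total mass. We must show that $h=0$. The cycle space of the dual graph of a ball is spanned by the cycles around the interior faces of codimension two. So we may assume that $T=G*L$ is the star of such a face $G$, where $L$ is a polygon, and that all the weights are equal.

A reflection of $L$ sends each cycle $z$ to $-z$. If $n\geq3$, we combine it with a transposition of two vertices of $G$ to preserve the orientation. If $n=2$, classes do not depend on the orientation. In both cases $h(z)=h(-z)$, so $2h=0$. Therefore $h(z)=2h(z/2)=0$.
\end{proof}

We write $c_T(w,w')$ for any composite of transfers of $T$ from $w$ to $w'$.

\subsection{Invariance under subdivision.}

If $T'$ subdivides $T$, then each weight on $T$ is also a weight on $T'$. We compare $c_T$ and $c_{T'}$, beginning in the plane.

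\begin{lemma}\label{lem:planar}
Let $T$ triangulate a disc, and let $T'$ be obtained by starring an edge at an interior point. If $w,w'$ are weights on $T$ of equal mass less than $1/4$, then $c_{T'}(w,w')\approx c_T(w,w')$.
\end{lemma}
\begin{proof}
For any subdivision of a small disc, define the \emph{defect}
\[\Def(T,T')=c_{T'}(w,w')-c_T(w,w').\]
It is additive along sequences of weights and along sequences of subdivisions. It is unchanged if we enlarge the disc within small discs, with $w=w'$ on the new part.

\emph{Step 1. Starring a triangle has defect zero.} Attach a collar of small mass, so that the triangle lies in the interior. The dual graph of $T^*$ then stays connected when the three edges inside the triangle are deleted. Transfers along the remaining edges are compatible with the maps $\pi$, either trivially or by Lemma~\ref{lem:star}. So $\pi'c_{T^*}\approx c_T\pi$ for any two weights on $T^*$ of equal mass. When the ratios $z_0:z_1:z_2$ agree for the two weights, $\pi=\pi'$ is an isomorphism from $T^*$ to the starring of $T$ at the corresponding point. This gives the claim.

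\emph{Step 2. A formula for the defect.} Let $T_0$ consist of three triangles around an interior vertex $v_3$, with total mass $1/2$. Let $\Delta=v_1v_2v_3$ be one of them. Let $T_1$ be obtained by starring $v_1v_2$ at the point $q$ dividing it in the ratio $r:1-r$. The defect vanishes if the weight of $\Delta$ does not change. Hence it depends only on the initial and final weights $x,x'<1/2$ of $\Delta$, and we denote it by $d_r(x,x')$. Additivity and reflection give
\[d_r(x,x')+d_r(x',x'')=d_r(x,x''),\qquad d_r=d_{1-r}.\]

Now let $T$ be any disc of mass at most $1/2$ with at least three triangles, and star an edge $e$ in the ratio $r:1-r$. Suppose that the dual graph is connected without crossing $e$. Then
\begin{equation}\label{eq:defect}
\Def(T,T')=\sum_{\Delta\supset e}d_r\bigl(w(\Delta),w'(\Delta)\bigr).
\end{equation}
Indeed, we can pass from $w$ to $w'$ by transfers across other edges. Each of these either is also a transfer of $T'$, or takes place in two triangles of which exactly one contains $e$. In the second case the two triangles form a subdisc of $T_0$.

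\emph{Step 3. The function $d_r$ vanishes.} Choose $o\in[q,v_3]$ with $|qo|=\rho|qv_3|$, where $0<\rho<1$. Let $T_2$ be the starring of $T_1$ at $o$, and $T_3$ the starring of $T_0$ at $o$. Then $T_2$ is also the starring of $T_3$ at $q$. We compute $\Def(T_0,T_2)$ through $T_1$ and through $T_3$, using Step 1 and \eqref{eq:defect}. This gives
\begin{equation}\label{eq:relation}
d_r(x,x')+d_\rho(rx,rx')+d_\rho\bigl((1-r)x,(1-r)x'\bigr)=d_r(\rho x,\rho x')
\end{equation}
for $x,x'<1/2$. The left side is unchanged when $\rho$ is replaced by $1-\rho$, so the right side is as well. Take $\rho=1/(1+\lambda)$ and $(x,x')=(1+\lambda)(y,y')$. We obtain
\[d_r(\lambda y,\lambda y')=d_r(y,y')\qquad\text{for }y,y'<1/4\text{ and }0<\lambda\leq1.\]
For $x,x'<1/4$, equation \eqref{eq:relation} now reads $2d_\rho(x,x')=0$. Let $y=\sqrt{xx'}$. The pairs $(x,y)$ and $(y,x')$ are proportional, so
\[d_\rho(x,x')=d_\rho(x,y)+d_\rho(y,x')=2d_\rho(x,y)=0.\]

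Finally, attach a collar of small mass to the disc in the statement. Then \eqref{eq:defect} applies and shows that the defect is zero.
\end{proof}

\begin{prop}\label{prop:edge}
Let $n\geq3$, and let $T'$ be obtained from $T$ by starring an edge $e$ at a point $m$. Let $\tau$ be a transfer of $T$ between simplices $\sigma,\sigma'$ of total mass less than $1/4$. On $\sigma\cup\sigma'$, the arrow $\tau$ is equivalent under $\approx$ to a composite of transfers of $T'$.
\end{prop}
\begin{proof}
Write $\sigma=a*F$ and $\sigma'=b*F$. If neither contains $e$, there is nothing to prove. Otherwise we choose an $(n-2)$-face $G$ of $T'$, with barycenter $g$, and a triangulated disc $D$ as follows.

If $e=[a,v]$ with $v\in F$, let $G$ be the face of $F$ opposite $v$. Let $D$ be the cone from $g$ over the path $a,m,v,b$. The case $e=[b,v]$ is symmetric.

If $e=[v_1,v_2]$ and $F=e*H$, let $G=m*H$. Let $D$ be the cone from $g$ over the polygon $a,v_1,b,v_2$.

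In both cases $\sigma\cup\sigma'=D*\partial G$, with equal weights on the facets of $G$. For the source and the target of $\tau$, the weighted disc $D$ is obtained from a disc with two triangles by starring an edge, at $m$ in the first case and at $g$ in the second. By Proposition~\ref{prop:center} we may center $\tau$ on $[v,g]$ in the first case and at $g$ in the second. Then $\tau$ is the join of $\id_{\partial G}$ with a transfer between the two triangles.

By Lemma~\ref{lem:planar}, this planar transfer is equivalent to a composite of transfers of $D$. The join of $\id_{\partial G}$ with a transfer across an edge $[p,g]$ of $D$ is a transfer of $T'$ across $p*G$. Lemma~\ref{lem:join} completes the proof.
\end{proof}

To pass from edges to arbitrary triangulations we use the following result.

\begin{theorem}[Adiprasito and Pak \cite{AP24}]\label{thm:AP}
Any two linear triangulations of a convex polytope have a common subdivision which is obtained from each of them by a finite sequence of stellar subdivisions.
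\end{theorem}

Here a face may be starred at any point of its relative interior.

\subsection{From PL maps to volume-preserving maps.}

From now on $n\geq3$. Rescaling $\mu$ does not change any of the groups in our theorems, so we assume that $\mu(M)>1$. All the measures on $M$ considered below have the same total mass as $\mu$.

\begin{defi}
For a PL measure $\nu$ on $M$, let $N(\nu)$ be the group generated by the commutators $[a,b]$, where $a,b\in\SPL(M,\nu)$ are supported in a common small ball. For parallel arrows $f,g$ with source $\nu$, we write $f\equiv g$ if $g^{-1}f\in N(\nu)$.
\end{defi}

An arrow $\nu\to\nu'$ conjugates $N(\nu)$ onto $N(\nu')$, so $\equiv$ is a congruence.

\begin{lemma}\label{lem:local}
If $f\approx g$ on a small ball $B\subset M$, then $f\equiv g$.
\end{lemma}
\begin{proof}
Let $\nu$ be the source. Embed $(B,\nu)$ in $(0,1)^n$. Then $g^{-1}f$ is a product of commutators supported in a closed cube $Q\subset(0,1)^n$ containing $B$. It suffices to extend the inclusion of $B$ in $M$ to a measure-preserving embedding of $Q$.

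The disc theorem gives a PL extension. Choose a compact polyhedral neighborhood $C$ of its image with $\nu(C)>1$. Let $\nu'$ be Lebesgue measure on $Q$, equal to $\nu$ outside $C$, and the multiple of $\nu$ on $C\setminus Q$ for which $\nu'(C)=\nu(C)$. By Lemma~\ref{lem:moser} there is an arrow $\nu'\to\nu$ fixing $B$. Compose the embedding with this arrow.
\end{proof}

Call a weight \emph{fine} if the star of every vertex has mass less than $1/4$. This is a convex condition and is inherited by subdivisions. Any finite set of PL measures consists of fine weights on a suitable triangulation. Two facets of a simplex have a common vertex, so Proposition~\ref{prop:flat} for vertex stars and Lemma~\ref{lem:local} show that Lemma~\ref{lem:path} applies to fine weights and $\equiv$. They also show that
\begin{equation}\label{eq:boundary}
t_w(z)\equiv\id\quad\text{if $z$ is a combination of cycles around faces of codimension two.}
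\end{equation}

Fix a chart $O\subset M$. Let $\nu,\nu'$ agree outside a cube $Q\subset O$ and have the same mass on $Q$. Choose a linear triangulation $T$ of $Q$ on which both are fine weights. Let $c_T(\nu,\nu')$ be a composite of transfers in $Q$ through fine weights. By \eqref{eq:add} and \eqref{eq:boundary}, it is unique up to $\equiv$.

\begin{prop}\label{prop:connection}
Up to $\equiv$, the arrow $c(\nu,\nu')=c_T(\nu,\nu')$ does not depend on $T$ or $Q$. For all $f\in\PL(O)$ it satisfies
\[c(\nu',\nu'')\,c(\nu,\nu')\equiv c(\nu,\nu''),\qquad f\,c(\nu,\nu')\,f^{-1}\equiv c(f_*\nu,f_*\nu').\]
\end{prop}
\begin{proof}
Starring an edge does not change $c_T$, by Proposition~\ref{prop:edge} and Lemma~\ref{lem:local}. The composite provided there can be taken through fine weights, by Proposition~\ref{prop:flat}.

Now star a face $v*G$ at a point $o$, where $\dim G\geq1$. Let $q$ be the point where the ray from $v$ through $o$ meets $G$. Starring at $o$ and then at $q$ gives the same triangulation as starring at $q$ and then at $o$. In the second order, $o$ lies on the edge $[v,q]$. By induction on the dimension of the face, no stellar subdivision changes $c_T$. Theorem~\ref{thm:AP} gives independence of $T$. A larger cube can be triangulated with $Q$ as a subcomplex, which gives independence of $Q$.

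The first formula follows by using one triangulation for all three measures. For the second, take $Q$ containing the support of $f$ and $T$ such that $f$ is linear on its simplices. Conjugation by $f$ takes transfers of $T$ to transfers of $f(T)$, and preserves fineness.
\end{proof}

\begin{prop}\label{prop:retraction}
Every $f\in\PL(O)'$ satisfies $f\equiv c(\nu,f_*\nu)$ as an arrow with source $\nu$.
\end{prop}
\begin{proof}
Define $R:\PL(O)\to\SPL(M,\nu)/N(\nu)$ by $R(f)=c(f_*\nu,\nu)f$. By Proposition~\ref{prop:connection},
\[R(fg)=c(f_*\nu,\nu)\,c(f_*g_*\nu,f_*\nu)\,fg=c(f_*\nu,\nu)\,f\,c(g_*\nu,\nu)\,g=R(f)R(g).\]
The kernel of $R$ contains every transfer in $O$ from $\nu$ to another fine weight, so it is nontrivial. By Lemma~\ref{lem:higman} it contains $\PL(O)'$.
\end{proof}

\begin{theorem}\label{thm:ab}
Let $\mu$ be a PL measure on $O\cong\R^n$, where $n\geq3$. Inclusion induces an isomorphism $\SPL(O,\mu)^{\ab}\to\PL(O)^{\ab}$. Moreover, for every $\delta>0$, the group $\SPL(O,\mu)'$ is generated by commutators of pairs of elements supported in a common ball of mass less than $\delta$.
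\end{theorem}
\begin{proof}
We may assume that $\delta<\mu(O)$ and rescale so that $\delta=1$. Take $M=O$. If $f\in\PL(O)'$ preserves $\mu$, then $f\equiv c(\mu,\mu)\equiv\id$ by Proposition~\ref{prop:retraction}. Thus
\[\SPL(O,\mu)\cap\PL(O)'\subseteq N(\mu)\subseteq\SPL(O,\mu)',\]
and the three groups are equal. This proves injectivity and the last assertion. For surjectivity, Lemma~\ref{lem:moser} makes any element of $\PL(O)$ preserve $\mu$ after composition with transfers. By Lemma~\ref{lem:jointype} this does not change its image in $\PL(O)^{\ab}$.
\end{proof}

\subsection{Flux and simplicity.}\label{subsec:flux}

We define the flux by the mass flow formula, as in \cite{Fat80}. Write $f\in\SE(M,\mu)$ as a word $f_k\cdots f_1$, where $f_i\in\PL(O_i)'$ for charts $O_i$. Each $f_i$ has a canonical lift to the universal cover $\widetilde M$, which preserves each copy of $O_i$ and is the identity elsewhere. The product $\tilde f$ of these lifts commutes with deck transformations.

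For $\omega\in H^1(M;\R)$, choose a continuous function $h$ on $\widetilde M$ with $h(\gamma x)=h(x)+\omega(\gamma)$ for all deck transformations $\gamma$. Then $h\circ\tilde f-h$ descends to a compactly supported function on $M$. The \emph{flux of the word} is the linear functional
\[\omega\longmapsto\int_M(h\circ\tilde f-h)\,d\mu.\]
Since $f$ preserves $\mu$, this is independent of $h$ and additive under concatenation of such words. The next proof shows that it is given by an element of $H_1(M;\R)$.

Let $\Gamma$ be the group of fluxes of words whose product is the identity. For such a word, $\tilde f$ is a deck transformation $\gamma$. It is trivial if $M$ is not compact, and otherwise the flux is $\mu(M)[\gamma]$. So $\Gamma$ is discrete, and we obtain a homomorphism $\Flux:\SE(M,\mu)\to H_1(M;\R)/\Gamma$.

For a chart $O$ we put $K(O)=\SPL(O,\mu)'$.

\begin{theorem}\label{thm:flux}
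The homomorphism $\Flux$ is surjective. Its kernel is generated by the groups $K(O)$, where $O$ runs over the charts of $M$.
\end{theorem}
\begin{proof}
Consider a word as above and put $\mu_i=(f_i\cdots f_1)_*\mu$, so that $\mu_0=\mu_k=\mu$. Choose cubes $Q_i\subset O_i$ containing the supports of the $f_i$. Choose a triangulation of $M$ in which each $Q_i$ is a linearly triangulated subcomplex and each $\mu_i$ is a fine weight. Let $z_i$ be a chain in the dual graph of $Q_i$ with $\partial z_i=\mu_i-\mu_{i-1}$. Then $z=\sum z_i$ is a cycle. Proposition~\ref{prop:retraction} and \eqref{eq:add} give
\begin{equation}\label{eq:normalform}
f\equiv t_\mu(z).
\end{equation}

We claim that the flux of the word is the homology class of $z$. Telescoping and changing variables, its value on $\omega$ is
\[\sum_{i=1}^k\int_{\widetilde Q_i}h\,d(\mu_i-\mu_{i-1}),\]
where $\widetilde Q_i$ is any lift of $Q_i$. Define a cochain $\eta$ on the dual graph as follows. Given an edge from $\sigma$ to $\sigma'$, choose adjacent lifts, and subtract the mean of $h$ on the first from its mean on the second. The $i$th integral equals $\eta(z_i)$. The sum of $\eta$ along a closed path is the value of $\omega$ on that path. So the total is $\eta(z)=\omega(z)$, as claimed.

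The dual graph is the $1$-skeleton of the dual cell decomposition of $M$, whose $2$-cells correspond to the faces of codimension two. Hence every class in $H_1(M;\R)$ is represented by a cycle $z$. The arrow $t_\mu(z)$ preserves $\mu$ and is a product of transfers, so it lies in $\SE(M,\mu)$. By the same computation its flux is the class of $z$. This proves surjectivity.

If $\Flux(f)=0$, we may append a word for the identity so that the word has flux zero. Then $z$ is null-homologous, and \eqref{eq:boundary} and \eqref{eq:normalform} give $f\in N(\mu)$. Each generator of $N(\mu)$ lies in some $K(O)$. Conversely, an element of $K(O)$ is a word of length one with $\mu_1=\mu_0$, so its flux is zero.
\end{proof}

\begin{theorem}\label{thm:simple}
The group $K(O)$ is simple for every chart $O$, and the kernel of $\Flux$ is simple.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:embed} and Theorem~\ref{thm:ab}, if $O_1\subset O$ is a chart, then any ball in $O$ of mass less than $\mu(O_1)$ can be moved into $O_1$ by an element of $K(O)$. In particular, $K(O)$ is nontrivial.

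We first show that $K(O)$ is perfect. Choose disjoint charts $O_1,O_2,O_3\subset O$ and let $\delta$ be smaller than their masses. By Theorem~\ref{thm:ab}, $K(O)$ is generated by commutators $[a,b]$ of elements of $\SPL(O,\mu)$ supported in a ball $B$ of mass less than $\delta$. After conjugating, we may assume that $B\subset O_1$. Choose $g_2,g_3\in K(O)$ with $g_i(B)\subset O_i$. Then
\[[a,b]=\bigl[[a,g_2],[b,g_3]\bigr]\in K(O)'.\]

Now let $H$ be a nontrivial normal subgroup of $K(O)$. Some element of $H$ displaces a chart $O_1\subset O$. By Lemma~\ref{lem:higman}, $H$ contains $K(O_1)'=K(O_1)$. Taking $\delta<\mu(O_1)$ in Theorem~\ref{thm:ab}, we see that $K(O)$ is generated by elements that are conjugate in $K(O)$ to elements of $K(O_1)$. Hence $H=K(O)$.

Finally, let $H$ be a nontrivial normal subgroup of $\ker\Flux$. As before, $H$ contains $K(O_1)$ for some chart $O_1$. If $H$ contains $K(O_1)$ and a chart $O_2$ meets $O_1$, then $H$ contains $K(O_3)$ for a chart $O_3\subset O_1\cap O_2$. So $H\cap K(O_2)$ is a nontrivial normal subgroup of the simple group $K(O_2)$, and $H$ contains $K(O_2)$. Since $M$ is connected, $H$ contains every $K(O)$. By Theorem~\ref{thm:flux}, $H=\ker\Flux$.
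\end{proof}

This proves Theorem~\ref{thm:A} and the first two assertions of Theorem~\ref{thm:B}. For the last one, $\SPL(\R^n,\mu)$ is simple exactly when it is perfect, by Theorem~\ref{thm:simple}. The same holds for $\PL(\R^n)$, by Lemma~\ref{lem:higman}. By Theorem~\ref{thm:ab}, one of these groups is perfect if and only if the other is.

\end{document}
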